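# The stability constant in controlled $L$-theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pedersen and Yamasaki proved that the groups $L_n^{\delta,\epsilon}$ of a polyhedral stratified system of fibrations are stable once $\delta$ is small and $\delta/\epsilon$ exceeds a constant depending on $n$ and the polyhedron. We show that any constant greater than $5/4$ will do. Any constant greater than $1$ will do if $2$ is invertible in the coefficient ring, and also, over every ring, for the images of $L_n^{\epsilon,\epsilon}$ in $L_n^{\delta,\delta}$.

## 1 Introduction

Let $p\colon M\to X$ be a map to a metric space, let $R$ be a ring with involution, and let $n\ge0$. For $0<\epsilon\le\delta$, Ranicki and Yamasaki [RY2] define a group $L_n^{\delta,\epsilon}=L_n^{\delta,\epsilon}(X;p,R)$. Its elements are represented by $n$-dimensional quadratic Poincaré complexes of radius $\epsilon$. Two such complexes are identified when a chain of Poincaré cobordisms of radius $\delta$ joins them.

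We read this strictly, so that the intermediate complexes in a chain must also have radius $\epsilon$. Allowing them radius $\delta$ gives the quotient
$$\bar L_n^{\delta,\epsilon}=\operatorname{im}\bigl(L_n^{\epsilon,\epsilon}\to L_n^{\delta,\delta}\bigr).$$

A finite polyhedron will be a triangulated subset of $\mathbb R^N$, with the metric given by an arbitrary norm.

**Theorem 1.** *Let $X$ be a finite polyhedron, $n\ge0$ and $\kappa>1$. There is $\delta_0>0$ with the following property. Let $p\colon M\to X$ be a polyhedral stratified system of fibrations, let $R$ be a ring with involution, and suppose*
$$\kappa\epsilon\le\delta,\qquad \kappa\epsilon'\le\delta',\qquad \epsilon\le\epsilon',\qquad\delta\le\delta'\le\delta_0 .$$

1. *If $\kappa>5/4$, or if $\frac12\in R$, the relax-control map $L_n^{\delta,\epsilon}\to L_n^{\delta',\epsilon'}$ is an isomorphism.*
2. *In all cases, $\bar L_n^{\delta,\epsilon}\to\bar L_n^{\delta',\epsilon'}$ is an isomorphism.*

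For example, $L_n^{2\epsilon,\epsilon}$ is the stable controlled group $L_n^c(X;p,R)$ for all small $\epsilon$, whatever the dimension of $X$.

Pedersen and Yamasaki [PY, Theorem 1] proved the isomorphism in (1) for *some* $\kappa=\kappa(n,X)$. The value produced by their proof is exponential in the number of vertices of $X$. Stability for $R=\mathbb Z$ and trivial local fundamental groups is treated by Pedersen–Quinn–Ranicki [PQR] and Ferry [F]. For $K$-theory see Quinn [Q], and see Bartels [Bar] for a threshold depending only on the dimension. To our knowledge, no earlier result bounds the ratio $\delta/\epsilon$ independently of $\dim X$.

The groups are defined only for $\epsilon\le\delta$, so the range $\kappa>1$ is optimal except possibly for its endpoint. We do not settle $\kappa=1$. For the strict groups with $1<\kappa\le5/4$ and $\frac12\notin R$, we obtain an isomorphism only up to $8$-torsion.

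In [PY] a complex is squeezed by one Alexander trick at each vertex. Each trick needs a splitting, and each splitting multiplies the radius by a constant. Here we split only once, at a place where the complex has already been made very small. In Section 3 we construct a set $K$ that cuts $X$ into pieces lying in open stars. We also construct a map $X\to X$ that contracts strongly near $K$ and, at small scales, stretches by at most $1+\eta$. This is possible because $K$ is purely unrectifiable.

In Section 4 we rebuild the tower of [PY, Section 4] so that nothing changes away from the cut. Section 5 combines the two constructions into a sharp squeezing lemma. Theorem 1 follows from that lemma and the injectivity proved in [PY]. The number $5/4$ comes from a computation with cylinders in Section 2. Section 6 contains variations.

## 2 Cylinders, glueing and splitting

We use the conventions of [RY1, RY2]. A geometric morphism is a matrix whose entries are linear combinations of paths in $M$ between basis elements. A path, or a homotopy of paths fixing the ends, has radius $r$ if its image in $X$ lies within $r$ of both ends. Radii add under composition. A quadratic Poincaré complex or pair has radius $r$ when the following hold.

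- The differentials, the chain map $f$ of the pair, and the quadratic structures have radius $r$.
- The relations $df=fd$, $d^2=0$ and the quadratic relations hold by homotopies of radius $r$, $2r$ and $3r$, respectively.
- The mapping cones of the duality maps have contractions $\Gamma$ of radius $4r$, and $d\Gamma+\Gamma d=1$ holds by a homotopy of radius $8r$.

Representatives of $L_n^{\delta,\epsilon}$ lie in degrees $0,\dots,n$, and cobordisms lie in degrees $0,\dots,n+1$.

For a graded morphism write $\partial f=df-(-1)^{|f|}fd$. Up to signs, the four blocks of a contraction of the cone $\mathcal C(\phi)$ form a quadruple $(\bar\phi,a,b,z)$ with
$$\partial\bar\phi=0,\qquad\partial a=1-\bar\phi\phi,\qquad\partial b=1-\phi\bar\phi,\qquad\partial z=\phi a-b\phi .\tag{1}$$
If $\xi$ has degree one, substitution shows that a quadruple for $\phi+\partial\xi$ is
$$(\bar\phi,\ a-\bar\phi\xi,\ b-\xi\bar\phi,\ z+\xi a+b\xi-\xi\bar\phi\xi).\tag{2}$$

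For integers $i\le j$, let $I=I[i,j]$ be the cellular chain complex of $[i,j]$. It has vertices $o_t$ and edges $e_t$, with $de_t=o_t-o_{t-1}$. We call $t$ the *level* of $o_t$ and of $e_t$. Put
$$\theta_0=\sum_t(o_{t-1}\otimes e_t+e_t\otimes o_t),\qquad\theta_1=\sum_te_t\otimes e_t .$$
Then $d\theta_0=o_j\otimes o_j-o_i\otimes o_i$ and $d\theta_1=T\theta_0-\theta_0$.

The *cylinder* $c\times[i,j]$ on $c=(C,\psi)$ is the cobordism $C\oplus C\to I\otimes C$ with Ranicki's product structure [R1, §1.9],
$$\delta\psi_s=\pm\theta_0\otimes\psi_s\pm\theta_1\otimes T\psi_{s+1}.$$
For $i=j$ it is the *trivial cobordism*. If $\frac12\in R$ we may replace $(\theta_0,\theta_1)$ by $(\frac12(\theta_0+T\theta_0),0)$, which gives the *symmetric cylinder*.

**Lemma 2.** *If $c$ has radius $1$, every cylinder on $c$ has radius $5/4$. The trivial cobordism and the symmetric cylinders have radius $1$. In each case, the structure morphisms and the contraction change the level by at most a universal constant.*

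*Proof.* The structure morphisms and their relations are obtained from those of $c$ by tensoring with scalar matrices. Only the contraction needs attention.

Let $J$ be the cone of $(o_i\ o_j)\colon\mathbb Z^2\to I$, and let $\omega\colon I^{1-*}\to J$ be the duality map of the interval. The complex $J$ contains an elementary contractible subcomplex $\mathbb Z\to\mathbb Zo_i$. Modulo this subcomplex, $\omega$ is a signed bijection of bases that changes the level by at most one. Hence $\omega$ has a quadruple $(\bar\omega,a_0,b_0,z_0)$ that changes levels by a universally bounded amount. The same holds in the symmetric case, by (2) with $\xi=\pm\frac12\theta_1$.

Let $(\bar\phi,a,b,z)$ be the quadruple for $\phi=(1+T)\psi_0$. Then $\Phi=\omega\otimes\phi$ has the quadruple
$$\bigl(\bar\omega\otimes\bar\phi,\quad\bar\omega\omega\otimes a+a_0\otimes1,\quad\omega\bar\omega\otimes b+b_0\otimes1,\quad\omega\bar\omega\omega\otimes z+z_0\otimes\phi\bigr).$$
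It has radius $4$, and (1) holds with radius $8$. For the trivial cobordism and the symmetric cylinders, $\Phi$ is the duality map, so these cases are proved.

For the ordinary cylinder, the duality map is $\Phi+\partial\xi$ up to a homotopy of radius $3$, where $\xi=\pm\theta_1\otimes T\psi_0$. This follows from $d\theta_1=T\theta_0-\theta_0$ and the quadratic relation for $\psi_0$. Apply (2).

The scalar factor of $\xi$ maps degree $0$ of $I^{1-*}$ to degree $1$ of $J$ and vanishes in degree $1$, while $\bar\omega$ preserves degrees. Thus $\xi\bar\Phi\xi=0$, and the new quadruple has radius $5$. Its relations use homotopies of radius $8$ composed with at most two factors $\xi$, and a homotopy of radius $3$ composed with morphisms of radius $5$. They therefore hold with radius $10$. ∎

We shall also use Ranicki's theory in an additive category with involution [R1, R2], for bounded complexes with no restriction on degrees. Poincaré structures may be transported along chain equivalences and chain homotopies, and altered by boundaries. We need three further constructions.

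**Glueing** [R1, §1.7]. The union of two adjoining Poincaré cobordisms is Poincaré. It is formed by inserting a cylinder of length one. If the common end is a based subcomplex of one of the two cobordisms, the union is equivalent to the pushout, equipped with the sum of the two structures. We always attach cylinders by pushout.

**Splitting** ([Y, Lemma 2.5]; see also the proof of the Splitting Lemma in [PY]). Let $(C,\psi)$ be an $n$-dimensional Poincaré complex with duality map $\phi$. Let $A\subset C$ be a subcomplex, split in each degree, with quotient map $\pi\colon C\to D$. Put $B=D^{n-*}$ and $P=\Omega\,\mathcal C(\pi\phi\pi^*)$. Then there are adjoining Poincaré pairs $P\to A$ and $P\to B$, and a homotopy equivalence of quadratic complexes $A\cup_PB\to C$ that is the inclusion on $A$.

**Surgery** [R1, §1.5]. Let $C\to V$ be an $(n+1)$-dimensional quadratic pair with Poincaré boundary. It determines a Poincaré complex with underlying graded module $C\oplus\Omega V\oplus V^{n+1-*}$. This complex is Poincaré cobordant to $C$ by the trace $C\oplus V^{n+1-*}$. The two boundary maps are the inclusion and the projection.

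## 3 Flattening near a separating set

Let $X\subset\mathbb R^N$ be a finite polyhedron. Write $\operatorname{car}(x)$ for the smallest simplex containing $x$, and $K^r$ for the closed $r$-neighborhood of a set $K$ in $\mathbb R^N$.

**Lemma 3 (Flattening).** *Let $0<\eta\le1$. There are a compact set $K\subset X$, a locally constant map $v$ from $X-K$ to the vertices of $X$, a continuous map $g\colon X\to X$, and a number $\rho>0$ with the following properties. The points $v(x)$ and $g(x)$ lie in $\operatorname{car}(x)$. For $x,y\in X$ with $\|x-y\|\le\rho$,*
$$\|g(x)-g(y)\|\le\begin{cases}(1+\eta)\|x-y\|&\text{always},\\ \eta\|x-y\|&\text{if }x\in K^\rho.\end{cases}$$

The construction in Step 2 below is known from work of Bate [Bat] and Aliaga–Gartland–Petitjean–Procházka [AGPP]. For related ways of prescribing derivatives near unrectifiable sets by means of nested neighborhoods, see [MP, DM]. We give a full proof because our map must preserve every simplex.

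*Proof.* Extend the barycentric coordinate of each vertex $w$ to a non-negative $L$-Lipschitz function $t_w$ on $\mathbb R^N$, where $L\ge1$.

*Step 1: the set $K$.* Put $\mu=1/(2\dim X+2)$, $a_k=\mu/(2\,k!)$ and $\lambda_k=(k!)^2$. Let $\ell_1,\ell_2,\dots$ run cyclically through the coordinate functions, and set
$$\zeta(x)=\sum_{k\ge1}a_k\sin(\lambda_k\ell_k(x)),\qquad K=\bigcup_w\{x\in X:t_w(x)+\zeta(x)=\mu\}.$$
We have $|\zeta|<\mu$, and at each point of $X$ some $t_w$ is at least $2\mu$. Order the vertices, and let $v(x)$ be the first $w$ with $t_w(x)+\zeta(x)>\mu$. This is locally constant off $K$. Since $t_{v(x)}(x)>0$, we have $v(x)\in\operatorname{car}(x)$.

We claim that the part of any Lipschitz curve $\gamma$ lying in $K$ has length zero. Suppose not. Then, for some $w$, the set $\{s:(t_w+\zeta)(\gamma(s))=\mu\}$ contains a density point $s_0$ at which $\gamma'(s_0)$ exists and is non-zero. Choose a coordinate $\ell$ with $q=\ell(\gamma'(s_0))\ne0$. Let $k\to\infty$ through indices with $\ell_k=\ell$ for which $\lambda_k\ell(\gamma(s_0))$ converges modulo $2\pi$, say to $\alpha$. Since
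$$\sum_{j>k}a_j=o(a_k),\qquad1+\sum_{j<k}a_j\lambda_j=o(a_k\lambda_k),$$
we have, uniformly for $|s|\le1$,
$$a_k^{-1}\bigl((t_w+\zeta)(\gamma(s_0+s/\lambda_k))-\mu\bigr)\longrightarrow\sin(\alpha+qs)-\sin\alpha .$$
The functions on the left vanish on subsets of $[-1,1]$ whose measures tend to $2$. So the limit vanishes identically, which contradicts $q\neq0$.

*Step 2: flat functions.* Fix $0<\nu\le1$ and let $f=t_w$. For $s>0$ define
$$f_s(x)=\inf_\gamma\bigl\{f(\gamma(0))+L\operatorname{length}(\gamma-K^s)+\nu L\operatorname{length}(\gamma)\bigr\}.$$
Here $\gamma$ ranges over Lipschitz curves $[0,1]\to\mathbb R^N$ ending at $x$, and $\gamma-K^s$ is the part outside $K^s$. Constant curves show that $0\le f_s\le f$. Appending segments shows that $f_s$ is $2L$-Lipschitz, and that it is $\nu L$-Lipschitz on every segment in $K^s$.

Moreover, $f_s\to f$ uniformly on $X$ as $s\to0$. Otherwise there are $\alpha>0$, numbers $s_i\to0$, and curves $\gamma_i$ ending in $X$ for which the expression in braces, with $s=s_i$, is less than $f(\gamma_i(1))-\alpha$. Their lengths are at most $1/(\nu L)$. After parametrizing by constant speed, a subsequence converges uniformly to a Lipschitz curve $\gamma$. Length inside an open set is lower semicontinuous, so for every $s>0$
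$$f(\gamma(0))+L\operatorname{length}(\gamma-K^s)\le f(\gamma(1))-\alpha .$$
By Step 1, the length on the left tends to $\operatorname{length}(\gamma)$ as $s\to0$. This contradicts the Lipschitz bound for $f$.

*Step 3: flat maps.* The map $(y_w)\mapsto\sum y_ww/\sum y_w$ is $L_0$-Lipschitz on $\{y_w\ge0,\ \sum y_w\ge\frac12\}$ with the maximum norm, for some $L_0$. Choose $\nu$ with $\nu LL_0\le\eta$.

Given $r>0$, take a Lipschitz cutoff $0\le\chi\le1$ equal to $1$ on $K^{r/2}$ and to $0$ off $K^r$. Put
$$y_w=(1-\chi)t_w+\chi\,(t_w)_s .$$
If $s\le r/2$ is small enough, then on $X$ each $y_w$ is $3L$-Lipschitz and $\sum y_w\ge\frac12$. Since $0\le y_w\le t_w$, the map $G=\sum y_ww/\sum y_w$ satisfies $G(x)\in\operatorname{car}(x)$. With $r'=s/4$, it has the following properties.

- It is $3LL_0$-Lipschitz, and this bound does not depend on $r$.
- It is the identity off $K^r$.
- $\|G(x)-G(y)\|\le\eta\|x-y\|$ if $x\in K^{2r'}$ and $\|x-y\|\le r'$.

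*Step 4: averaging.* Choose $m\ge3LL_0/\eta$. Starting with $r_1=1$, apply Step 3 with $r=r_j$ to obtain $G_j$ and $r_{j+1}=r'$. Set
$$g=\tfrac1m(G_1+\dots+G_m),\qquad\rho=r_{m+1}.$$
By convexity, $g(x)\in\operatorname{car}(x)$.

Let $\|x-y\|\le\rho$. If $\operatorname{dist}(x,K)>2r_j$, then $G_j$ fixes $x$ and $y$. If $\operatorname{dist}(x,K)\le2r_{j+1}$, then $G_j$ multiplies their distance by at most $\eta$. At most one index $j$ satisfies neither condition, so $g$ multiplies the distance by at most $1+3LL_0/m\le1+\eta$. If $x\in K^\rho$, the second condition holds for every $j$. ∎

## 4 Towers

In this section $p\colon M\to X$ is any map to a metric space, and $u\colon X\to\mathbb R$ is a $1$-Lipschitz function. We cut a complex along $u=0$ and lift the positive side to the top of a tower.

A module *with heights* is a geometric module with an integer $\operatorname{ht}(b)$ attached to each basis element $b$. Its dual has the same heights. Write $u(b)$ for the value of $u$ at the position of $b$, and put
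$$\sigma(b)=\max\{|u(b)|,\,-\operatorname{ht}(b)\}.$$
This measures the distance from the *seam* $\{u=0,\ \operatorname{ht}\ge0\}$.

A Poincaré cobordism with heights is *$(\Lambda,r)$-tame* if the contractions and homotopies for it and its ends can be chosen so that the following hold.

- **(a)** All paths and homotopies have radius $\Lambda$. Every path in a structure morphism or a contraction joins basis elements whose heights differ by at most $\Lambda$.
- **(b)** If $\operatorname{ht}(b)>0$, then $u(b)\ge-\Lambda$.
- **(c)** Unless $\sigma(b)$ and $\sigma(b')$ are both at most $\Lambda$, the $(b,b')$-entries of all morphisms and homotopies obey the bounds required for radius $r$.

Condition (c) is what we need beyond the construction in [PY].

**Lemma 4 (Towers).** *For each $n\ge0$ there is $\Lambda\ge1$ with the following property. Let $p$, $u$ and $R$ be arbitrary, let $H\ge2$ be an integer, and let $c$ be an $n$-dimensional quadratic Poincaré complex of radius $1$. Then there is an $n$-dimensional quadratic Poincaré complex $c'$ with heights in $[0,H]$, in which every basis element with $u>\Lambda$ has height $H$. The complex $c$, placed at height $-H$, is joined to $c'$*

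1. *by a finite chain of $(\Lambda,1)$-tame cobordisms;*
2. *by one $(\Lambda,5/4)$-tame cobordism;*
3. *by one $(\Lambda,1)$-tame cobordism, if $\frac12\in R$.*

*All heights lie in $[-H,H]$.*

*Proof.* It suffices to treat an arbitrary sequence of data $(p_i,u_i,R_i,H_i,c_i)$ and find one bound for the whole sequence. Indeed, if no $\Lambda$ worked, we could choose the $i$th term to violate the lemma for $\Lambda=i$. For (3) we take a sequence with $\frac12\in R_i$ for all $i$. We suppress the index, and *bounded* means bounded independently of it.

Let $\mathbb B$ be the following additive category with involution. Its objects are sequences of finitely generated modules with heights. Its morphisms are sequences of geometric morphisms of bounded radius and bounded change of height, modulo homotopies of bounded radius. Let $\mathbb A$ be the full subcategory of objects of height zero. Setting all heights to zero gives a functor $\mathbb B\to\mathbb A$, written $G\mapsto G^0$.

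Write $f\equiv f'$ if, for some $k$, the modules concerned have the same basis elements with $\sigma>k$, and the entries of $f$ and $f'$ between those elements are boundedly homotopic. Every morphism below changes $\sigma$ by a bounded amount, so $\equiv$ respects sums, composition and duality.

*Step 1: splitting.* Write $c=(C,\psi)$. Let $A_r\subset C_r$ be spanned by the basis elements with $u\le-r$. Then $A$ is a subcomplex. Its quotient $D$ is spanned by the remaining basis elements, on which $u>-n$. Every morphism of bounded radius between $A$ and $D$ is $\equiv0$.

Split $c$ in $\mathbb A$ as in Section 2, obtaining pairs $P\to A$ and $P\to B$. Place $A$ at height $0$ and $B$ at height $H$, and form
$$\hat C=A\ \cup\ \bigl(I[0,H]\otimes P\bigr)\ \cup\ B,$$
with height equal to level on the cylinder. By glueing and the formulas in Lemma 2, this is a Poincaré complex in $\mathbb B$. Collapsing $[0,H-1]$ to a point respects $\theta_0$ and $\theta_1$. It therefore gives a homotopy equivalence of quadratic complexes in $\mathbb A$,
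$$\hat C^0\longrightarrow A\cup_PB\longrightarrow C .$$

Filter $\hat C$ by $A\subset A\cup(I[0,H-1]\otimes P)\subset\hat C$. The equivalence above maps the middle term into $A$. It induces an equivalence from the top subquotient $\mathcal C(P\to B)$ to $D$.

For a complex $G$ in $\mathbb A$, let $\mathbf G$ be the sum of copies of $G$ at heights $1,\dots,H-1$. Let $S$ be the downward shift on $\mathbf G$, taken to be zero on the lowest copy. The middle subquotient of $\hat C$ is then $\mathcal C(1-S\colon\mathbf P\to\mathbf P)$.

*Step 2: confining the tower to the seam.* The $D$-blocks of the contraction for $c$ give a morphism $\gamma$ on $P$ with $\partial\gamma\equiv1$. Thus $1-\partial\gamma$ has a representative whose paths all end in $\{|u|\le k\}$, for some $k$.

Let $l$ bound the radius of $d_P$. Let $Q_r\subset P_r$ be spanned by the basis elements with $|u|\le k+(n-r)l$. This is a subcomplex in degrees $-1,\dots,n$, and $1-\partial\gamma$ factors as
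$$P\xrightarrow{\ \alpha\ }Q\xrightarrow{\ \iota\ }P,\qquad\iota\alpha\simeq1 .$$
In the homotopy category of $\mathbb A$ we therefore have $Q\cong P\oplus\mathcal C(\alpha)$, with $\alpha\iota$ corresponding to $1\oplus0$. Apply this isomorphism at each height. It identifies the endomorphism $1-S\alpha\iota$ of $\mathbf Q$ with $(1-S)\oplus1$. Hence the middle subquotient of $\hat C$ is equivalent in $\mathbb B$ to
$$U=\mathcal C(1-S\alpha\iota\colon\mathbf Q\to\mathbf Q).$$
This is the familiar telescope of a homotopy idempotent. It is free, lies in degrees $-1,\dots,n+1$, and $\sigma$ is bounded on it.

The subquotients of a finite filtration that is split in each degree may be replaced by equivalent complexes, by transporting the attaching maps. We obtain a filtered equivalence $C^\dagger\to\hat C$ in $\mathbb B$, where the subquotients of $C^\dagger$ are $A$ at height $0$, $U$, and $D$ at height $H$. Transport the quadratic structure to $C^\dagger$.

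The off-diagonal blocks of the differential of $C^\dagger$ are $\equiv0$, so $d_{C^\dagger}\equiv d_C$. The homotopy equivalence $(C^\dagger)^0\to C$ is the identity on $A$, and its $D$-to-$D$ block is chain homotopic to the identity. Its other blocks are $\equiv0$. After a chain homotopy it is therefore $\equiv1$.

*Step 3: restoring the range of degrees.* Let $E=C^\dagger_{n+1}$ and $F=C^\dagger_{-1}$. The function $\sigma$ is bounded on both. Write $G[r]$ for a module $G$ placed in degree $r$. Perform surgery in $\mathbb B$ on
$$(1,0)\colon C^\dagger\to V=(E\oplus F)[n+1].$$
The zero structure makes this a quadratic pair, because $V\otimes V$ is concentrated in degree $2n+2>n+1$.

In the result of the surgery the two copies of $E$ cancel, and $F[n]$ and $F^*[0]$ split off. Since $F^*=F$, the result is equivalent to
$$G\oplus F[0]\oplus F[n],\qquad\text{where }G=C^\dagger_{\le n}\oplus E^*[0]\text{ as a graded module.}$$
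This complex is equivalent to its $n$-dual, which vanishes in degree $-1$. Hence $d\colon G_0\to G_{-1}=F$ has a right inverse $s$.

The projection and $s$ define a chain map $G\oplus F[0]\to G/G_{-1}$. It is an equivalence, since its cone is equivalent to the cone of $ds=1$. We obtain a Poincaré complex $c'=(C',\psi')$ in $\mathbb B$, with
$$C'=G/G_{-1}\oplus F[n]$$
in degrees $0,\dots,n$. It consists of $A$ at height $0$, $D$ at height $H$, and further basis elements on which $\sigma$ is bounded. Also $d_{C'}\equiv d_C$.

Now set the heights in the trace of the surgery to zero, and replace $C^\dagger$ there by $C$. The attaching map of $V^{n+1-*}$ becomes zero because $C_{-1}=0$. We get a Poincaré cobordism in $\mathbb A$,
$$(f\ f')\colon C\oplus(C')^0\to W=C\oplus(E^*\oplus F^*)[0],$$
with structure $(\delta\psi,\psi\oplus-\psi')$. Each equivalence and boundary map used in this step is chain homotopic to one that is $\equiv1$. So we may arrange that $f\equiv f'\equiv1$.

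*Step 4: normalizing the quadratic structure.* For large $k$, delete from $\delta\psi$ all entries involving a basis element with $\sigma\le k$. What remains has only $A$-to-$A$ and $D$-to-$D$ entries. It therefore defines a quadratic chain $\chi$ on $C'$ in $\mathbb B$.

Replace $\delta\psi$ by $\delta\psi-f'\chi f'^*$, and change $\psi'$ by the corresponding boundary $\pm d\chi$. Both structures change by boundaries, so they remain Poincaré. Now $\delta\psi\equiv0$, and the quadratic relation of the pair gives $\psi'\equiv\psi$. Thus $c'\equiv c$, and $W$ is $\equiv$ the trivial cobordism on $c$.

*Step 5: the cobordisms and their contractions.* Form the pushout
$$Z=(c\times[-H,0])\ \cup\ W\ \cup\ (c'\times[0,H]).$$
On the first cylinder let height equal level. On the second, give the copies of $b$ at level $t$ the height $\min\{t,\operatorname{ht}(b)\}$. For (3), use symmetric cylinders. Then $Z$ is a Poincaré cobordism in $\mathbb B$ from $c$ at height $-H$ to $c'$, in degrees $0,\dots,n+1$. By Step 4, $Z\equiv c\times[-H,H]$.

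We compare $c'$, $W$ and $Z$ with their respective *models*: the complex $c$, its trivial cobordism, and $c\times[-H,H]$. Each model has a contraction of its duality cone, given by hypothesis or by Lemma 2. With our heights, an entry of that contraction can make an unbounded change of height only if it joins the $A$-part to the $D$-part near the seam. Deleting the entries near the seam therefore gives a morphism $\gamma$ in $\mathbb B$, on the new duality cone, with $\partial\gamma\equiv1$. If $\Gamma$ is any contraction of that cone in $\mathbb B$, then
$$\gamma+\Gamma(1-\partial\gamma)$$
is a contraction that is $\equiv\gamma$.

There are finitely many morphisms to consider. So we can choose $k$, and representatives, whose entries between basis elements with $\sigma>k$ are exactly those of the models. At a bounded further distance from the seam, every entry of every relation is also exactly that of the model. There we use the model's homotopy. The remaining relations hold by bounded homotopies. By Lemma 2, this proves (2) and (3), and shows that $W$ is $(\Lambda,1)$-tame for some $\Lambda$.

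For (1), first raise $c$ from height $-H$ to height $0$ by $H$ trivial cobordisms. Then use $W$. Finally, give $c'$ the heights $\min\{t,\operatorname{ht}(b)\}$ for $t=0,\dots,H$, and join consecutive terms by trivial cobordisms. The morphisms, contraction and homotopies of a trivial cobordism are scalar combinations of those of its end. Hence all these cobordisms are $(\Lambda+1,1)$-tame. ∎

## 5 Proof of Theorem 1

We first prove the squeezing lemma.

**Lemma 5 (Squeezing).** *Let $X$ be a finite polyhedron, $n\ge0$ and $\kappa>1$. There is $\epsilon_0>0$ with the following property. Let $c$ be an $n$-dimensional quadratic Poincaré $R$-module complex of radius $\epsilon\le\epsilon_0$ on a polyhedral stratified system of fibrations $p\colon M\to X$. Then a finite chain of Poincaré cobordisms of radius $\kappa\epsilon$ joins $c$ to a complex of radius $\epsilon/2$. If $\kappa>5/4$ or $\frac12\in R$, one cobordism suffices.*

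*Proof.* Take $\Lambda$ from Lemma 4. Choose $\eta>0$ so that $\eta\Lambda\le1/4$, and so that $(1+\eta)r<\kappa$ for each $r\in\{1,5/4\}$ that is less than $\kappa$. Take $K$, $v$, $g$ and $\rho$ from Lemma 3, and put $\epsilon_0=\rho/(8\Lambda)$.

Let $\beta\colon X\to[0,1]$ be continuous, equal to $0$ near $K$ and to $1$ where $\operatorname{dist}(x,K)\ge\rho/4$. Define
$$h_t(x)=\begin{cases}x&-1\le t\le-\frac12,\\ -2t\,x+(1+2t)g(x)&-\frac12\le t\le0,\\ (1-t\beta(x))g(x)+t\beta(x)v(x)&0\le t\le1 .\end{cases}$$
Then $h_t(x)\in\operatorname{car}(x)$, and each track has speed at most $2\operatorname{diam}X$.

As recalled in [PY, Section 4], $p$ is fiber homotopy equivalent to a map $q\colon M'\to X$ made of iterated mapping cylinders. Over a simplex with vertices $w_0<\dots<w_k$, the space $M'$ is glued from the products $[w_i,\dots,w_k]\times F_{w_i}$. Since $h_t$ preserves every face, the formula $(x,e)\mapsto(h_t(x),e)$ lifts it to $M'$.

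For $t\ge-\frac12$, compose this lift with the equivalences $M\to M'$ and $M'\to M$. For $t\le-\frac12$, use a fiberwise homotopy from the identity to their composite. We obtain a homotopy $\tilde h_t$ of $M$ covering $h_t$, with $\tilde h_{-1}=1$.

Apply Lemma 4 in the metric $\|x-y\|/\epsilon$, with
$$u(x)=\frac{\min\{\operatorname{dist}(x,K),\rho\}-\rho/2}{\epsilon}.$$
Let $r$ be $1$ or $5/4$, according to the part of Lemma 4 being used. Choose $H$ so large that
$$\tau:=\frac{10\Lambda\operatorname{diam}X}{H}\le\min\bigl\{\epsilon/4,\ (\kappa-(1+\eta)r)\epsilon\bigr\}.$$

We now turn heights into positions. Move a basis element $b$ at $m\in M$ to $\tilde h_{\operatorname{ht}(b)/H}(m)$. Replace a path $\gamma$ from $b$ to $b'$ by $s\mapsto\tilde h_{t(s)}(\gamma(s))$, where $t(s)$ runs linearly from $\operatorname{ht}(b)/H$ to $\operatorname{ht}(b')/H$. Constant paths between different heights are first given positive duration. This operation commutes with duality, and it leaves $c$ at height $-H$ unchanged.

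The relations involve composites of at most three morphisms. To carry a relation over, first straighten $t(s)$ along each composite path, and then apply the given homotopy in $M$.

Consider an entry of a morphism or relation. Let $b$ be either of its two basis elements, originally lying over $x_0$, and put $t_0=\operatorname{ht}(b)/H$. Every point of the new paths and homotopies lies over some $h_t(x)$. Here $x$ lies in the projection of the old ones, and $|t-t_0|\le3\Lambda/H$. By (a), $\|x-x_0\|\le\Lambda\epsilon\le\rho/8$.

If $t_0>0$, then (b) gives $\operatorname{dist}(x_0,K)\ge3\rho/8$. In that case $\beta=1$ and $v$ is constant along the whole old path or homotopy. Lemma 3 and the bound on the speed now give
$$\|h_t(x)-h_{t_0}(x_0)\|\le\begin{cases}(1+\eta)\|x-x_0\|+\tau&\text{always},\\ \eta\|x-x_0\|+\tau&\text{if }x_0\in K^{3\rho/4}\text{ and }\operatorname{ht}(b)\ge-\Lambda,\\ \tau&\text{if }\operatorname{ht}(b)=H.\end{cases}\tag{3}$$

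Suppose that both basis elements have $\sigma\le\Lambda$. Then the second line of (3) applies, and the new radius is at most $\eta\Lambda\epsilon+\tau\le\epsilon/2$.

Otherwise (c) applies. The old radius is at most $jr\epsilon$, where $j\in\{1,2,3,4,8\}$ is the multiple prescribed in Section 2. The new radius is at most
$$(1+\eta)jr\epsilon+\tau\le j\kappa\epsilon .$$
Thus every tame cobordism becomes a Poincaré cobordism of radius $\kappa\epsilon$.

It remains to measure $c'$, whose heights are non-negative. If one basis element of an entry has $u\le\Lambda$, then both lie over $K^{3\rho/4}$, and the second line of (3) applies. Otherwise both have height $H$, and the third line applies. So all paths and homotopies of $c'$ acquire radius at most $\epsilon/2$. ∎

We use the injectivity in [PY, Theorem 1] in the following form.

> **(PY)** There are $\delta_1>0$ and $\kappa_1\ge1$, depending on $n$ and $X$, with the following property. On a polyhedral stratified system of fibrations over $X$, a complex of radius $\epsilon\le\delta_1$ that vanishes in $L_n^{\delta_1,\delta_1}$ bounds a Poincaré pair of radius $\kappa_1\epsilon$.

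To see this, let $\kappa_*$ and $\delta_*$ be the constants of that theorem, and put $\delta_1=\delta_*/\kappa_*$. The complex vanishes in $L_n^{\delta_*,\delta_1}$, hence in $L_n^{\kappa_*\epsilon,\epsilon}$. By [RY2, Proposition 3.7] it bounds a pair of radius $100\kappa_*\epsilon$. A bi-Lipschitz change of metric alters only the constants in (PY), so the statement holds for every norm.

*Proof of Theorem 1.* Put $\delta_0=\min\{\epsilon_0,\delta_1\}$. Under the hypotheses of (1), repeated use of Lemma 5 shows that every element of $L_n^{\delta,\epsilon}$, and of $L_n^{\delta',\epsilon'}$, has representatives of arbitrarily small radius. This proves surjectivity.

Represent an element of the kernel by a complex of radius at most $\min\{\epsilon,\delta/\kappa_1\}$. It vanishes in $L_n^{\delta_1,\delta_1}$. By (PY) it bounds a pair of radius $\delta$, so it is zero in $L_n^{\delta,\epsilon}$.

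The proof of (2) is the same, using the chains of cobordisms in Lemma 5. ∎

## 6 Variations

### 6.1 The remaining range for the strict groups

**Proposition 6.** *For every $\kappa>1$, the number $\delta_0$ in Theorem 1 can be chosen so that, for all $R$, the kernel and cokernel of $L_n^{\delta,\epsilon}\to L_n^{\delta',\epsilon'}$ are annihilated by $8$.*

*Proof.* Write the matrix of the form $E_8$ as $Y+Y^t$, with $Y$ integral. Over $\mathbb Z$ we have $E_8\oplus\langle-1\rangle\cong\langle1\rangle^8\oplus\langle-1\rangle$. Scalar changes of basis have radius zero, so $[E_8\otimes c]=8[c]$.

The structure $Y\otimes\theta_0+Y^t\otimes T\theta_0$ on $\mathbb Z^8\otimes I$ is strictly symmetric. It differs from $E_8\otimes\theta_0$ by the boundary of $Y^t\otimes\theta_1$. The symmetric case of the proof of Lemma 2 therefore gives cylinders on $E_8\otimes c$ with no loss of radius.

Tensor $c'$ and $W$ with $E_8$, and use these cylinders in Step 5 of Lemma 4. The proof of Lemma 5 then joins $E_8\otimes c$ to a complex of radius $\epsilon/2$ by one cobordism of radius $\kappa\epsilon$. Continue with Lemma 5 for the constant $2$. It follows that $8[c]$ has arbitrarily small representatives, and we conclude as in the proof of Theorem 1. ∎

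### 6.2 Length metrics

Theorem 1 also holds for a connected polyhedron with its induced length metric. The estimates (3) follow in that metric by applying Lemma 3 along a shortest path from $x_0$ to $x$, which has length at most $\rho/8$. The length metric is bi-Lipschitz equivalent to the metric given by the norm, so (PY) still applies.

### 6.3 The endpoint

For small $\epsilon$, the composite $L_n^{\epsilon,\epsilon/2}\to L_n^{\epsilon,\epsilon}\to L_n^{2\epsilon,\epsilon}$ is an isomorphism. Hence
$$L_n^{\epsilon,\epsilon}\cong L_n^c(X;p,R)\oplus N^\epsilon,$$
where $N^\epsilon$ is the kernel of the second map. By Theorem 1(2), for any $\kappa>1$ the group $N^\epsilon$ dies in $L_n^{\kappa\epsilon,\kappa\epsilon}$ once $\epsilon$ is small. Stability at $\kappa=1$ would require $N^\epsilon$ itself to vanish, and we do not know whether it does.
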